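\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{geometry}{Geometry to order $n$}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\title{Flavour-Oscillation Clocks and the Accuracy of the Clock Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knox has argued, informally and for weak fields, that the anomalous redshift of Ahluwalia's flavour-oscillation clocks is an effect of rotation relative to local inertial frames. I prove a quantitative version of this claim for two Dirac fields in a reflecting cavity of radius $L$, carried along any smooth timelike curve in any spacetime. The reading has an expansion to all orders in $L$, with a controlled remainder. Knox's account gives the leading term. The first correction is of order $L^2$, and I find its seven coefficients in closed form. It includes a spin-dependent anomaly above a rotating mass which survives when the clock is locked to gyroscopes. I then show that the correction vanishes for all freely falling clocks exactly when spacetime is Ricci-flat, and that a fixed combination of finitely many clocks reads proper time to any prescribed order in $L$, whatever the worldline.
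\end{abstract}

\section*{Introduction}

How closely can a piece of quantum matter measure the length of its worldline? The geometrical reading of general relativity (GR) takes for granted that it can do so very closely. But a real clock has a size, and perhaps a spin, and its behaviour is settled by its field equations. Any agreement with proper time should be derivable from those equations, together with an estimate of the error.

Ahluwalia \cite{A97} observed that two clocks built from superpositions of mass eigenstates, differing only in their spin states, redshift differently near a rotating mass. He inferred that gravity has a non-geometric element. He later argued that such clocks also respond to the nearly constant potential of a distant mass \cite{A98}. Knox \cite{Knox}, building on Chryssomalakos and Sudarsky \cite{CS}, replied that the first effect can be cancelled by free fall and simulated by acceleration and rotation, so that it is an ordinary failure of the clock hypothesis. Following Stodolsky \cite{Sto}, she argued that the second is unobservable. Her discussion uses weak fields and non-relativistic quantum mechanics, and sets tidal effects aside.

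The closest general theorem is due to Fletcher \cite{Fl}: along any timelike curve, a sufficiently small light clock measures proper time as accurately as one wishes. His clocks are made of null geodesics, and Menon, Linnemann and Read \cite{MLR} have questioned the passage from fields to rays. Calculations with cavity fields have concentrated on particular motions. In two-dimensional flat spacetime, Lindkvist et al.\ \cite{Lin} found a slowing quadratic in size and acceleration. In the same setting, Lorek, Louko and Dragan \cite{LLD} found that acceleration alters a decay clock, and argued that this cannot be compensated without knowing the trajectory (see \cite{Tou} for fermions). For general spacetimes we have Parker's curvature shifts of atomic levels \cite{Par}, and formal expansions of the Dirac Hamiltonian about an accelerated worldline \cite{PN,ASG}. These do not bound the error in a clock's reading.

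In section 1, I derive the reading of both of Ahluwalia's clocks from the Dirac equation, with such a bound, assuming neither weak fields, nor stationarity, nor rays. I then compute the leading departures from Knox's account. In section 2, I consider free fall and distant masses, and show how to remove the error to any order.

I will need a graded form of Knox's criterion of cancellation and simulation. By the \emph{twin} of a clock I mean an identical clock in Minkowski spacetime, with the same proper acceleration and the same rotation relative to gyroscopes at each proper time. The twin of a freely falling, non-rotating clock is inertial, so one condition covers both parts of her criterion:

\begin{geometry}
A family of clocks of radius $L$ is geometrical to order $n$ along a worldline if its readings differ from those of its twins by $O(L^n)$.
\end{geometry}

\section{Flavour-Oscillation Clocks on an Arbitrary Worldline}

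\subsection{A Dirac field in a moving cavity}

Let $\gamma(\tau)$, $0\le\tau\le T$, be a smooth timelike curve in a smooth four-dimensional spacetime, parametrised by proper time.\footnote{I set $\hbar$, $c$ and Newton's constant to one. The signature is $(-+++)$, with $[\nabla_c,\nabla_d]X^a=R^a{}_{bcd}X^b$ and $R_{bd}=R^a{}_{bad}$.} Choose a Fermi--Walker frame $e_0=\dot\gamma,e_1,e_2,e_3$, and let $a(\tau)\in\mathbb{R}^3$ be the acceleration in that frame. Give the point $\exp(x^ie_i(\tau))$ the Fermi coordinates $(\tau,x)$, and extend the frame by radial parallel transport. The cavity is the tube $|x|\le L$. Inside it the field obeys the Dirac equation, and at the wall it obeys the reflecting condition of the MIT bag \cite{MIT}:
\begin{equation}\label{dirac}
i(\nabla_{e_0}+\alpha^j\nabla_{e_j})\psi=m\beta\psi,\qquad
-i\beta(\alpha\cdot n)\psi=\psi\ \text{ at }|x|=L,
\end{equation}
where $n=x/|x|$. By the Gauss lemma, $n^ie_i=\partial_r$ is exactly the unit normal to the wall.

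Put $A^\nu=\sqrt{|g|}\,(e_0^\nu+\alpha^je_j^\nu)$. Since the current $\psi^\dagger A^\nu\psi$ is conserved, the Dirac equation has the form
\[
i\big(A^\nu\partial_\nu+\tfrac12(\partial_\nu A^\nu)\big)\psi=\big(m\sqrt{|g|}\,\beta+Z\big)\psi
\]
with $Z$ Hermitian. For small $L$ the matrix $A^\tau$ is positive. It commutes with $\beta(\alpha\cdot n)$, because $n^je_j^\tau=d\tau(\partial_r)=0$. Hence $\chi=L^{3/2}(A^\tau)^{1/2}\psi$ satisfies the same boundary condition as $\psi$. As a function of $y=x/L$, it obeys
\begin{equation}\label{schr}
iL\,\partial_\tau\chi=H(L,\mu,\tau)\chi,\qquad \mu=mL.
\end{equation}
The Hilbert space, consisting of square-integrable spinors on the unit ball, is now fixed. So is the domain $\D$, consisting of spinors of Sobolev class $H^1$ which satisfy the boundary condition. The operator $H$ is symmetric on $\D$, since $A^r=\sqrt{|g|}\,\alpha\cdot n$ anticommutes with $\beta(\alpha\cdot n)$ and the boundary flux therefore vanishes. As a bounded map from $\D$ to the Hilbert space, it is smooth in $(L,\mu,\tau)$, including at $L=0$, where it equals
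\[
H_0=-i\alpha\cdot\nabla+\mu\beta .
\]

It is known that $H_0$ is self-adjoint on $\D$, and so has compact resolvent \cite{ALR}. By the Kato--Rellich theorem, $H$ is self-adjoint on $\D$ for small $L$. A smooth self-adjoint family with fixed domain generates a unitary evolution preserving that domain \cite{Kato}, so (\ref{schr}) is well posed.

For every $\mu\ge0$, the lowest positive eigenvalue $\E(\mu)$ of $H_0$ belongs to a single spin-$\frac12$ doublet.\footnote{Write $E=\sqrt{\mu^2+k^2}$ and $t=k/(E+\mu)$. Separation of variables gives, at angular momentum $l+\frac12$, the conditions $t\,j_{l+1}(k)=j_l(k)$ or $j_{l+1}(k)=-t\,j_l(k)$. On $0<k<\pi$ all the spherical Bessel functions are positive, so the second has no root there. The function $t\,j_{l+1}/j_l$ increases with $k$ and decreases with $l$, and for $l=0$ it runs from $0$ to $\infty$. The lowest root thus occurs for $l=0$ alone.} Let $U_0(\mu):\mathbb{C}^2\to\D$ be the standard isometry onto it. I write
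\[
\kappa=\E(0)\approx2.0428,
\]
which is the first positive root of $\tan\kappa=\kappa/(1-\kappa)$.

\subsection{Reduction to the doublet}

Call the frame components of $a$, of the Riemann tensor, and of their derivatives at $\gamma(\tau)$ the \emph{data}. Give $d^ka/d\tau^k$ weight $k+1$, and the $k$th covariant derivative of the Riemann tensor weight $k+2$. Three combinations will matter:
\[
J_i=-R_{0i},\qquad (\curl J)_i=-\epsilon_{ijk}\nabla_jR_{k0},\qquad
B_{kl}=\tfrac14(\epsilon_{lij}R_{0kij}+\epsilon_{kij}R_{0lij}).
\]
Thus $B$ is the magnetic part of the Weyl tensor and, given Einstein's equation, $J$ is $8\pi$ times the momentum density.

\begin{theorem}\label{red}
Fix $\gamma$, an integer $N\ge4$, and a bounded range of $\mu\ge0$. There are maps $U=\sum_{n=0}^NL^nU_n$ from $\mathbb{C}^2$ to $\D$, and Hermitian matrices $h=\sum_{n=0}^NL^nh_n$, with the following properties.

(i) Suppose that $iL\dot\xi=h\xi$ with $|\xi|=1$, and that $\chi$ solves (\ref{schr}) with $\chi=U\xi$ at $\tau=0$. Then, for small $L$ and a constant $C$ independent of $L$, $\mu$ and $\tau$,
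\[
\|\chi(\tau)-U(\tau)\xi(\tau)\|\le C\tau L^N .
\]

(ii) $U_n$ and $h_n$ are universal polynomials of weight $n$ in the data, with coefficients smooth in $\mu$. Both $h_n$ and $U_0^*U_n$ are real multiples of the identity for even $n$, and traceless for odd $n$.

(iii) $h_0=\E(\mu)$, $h_1=U_0^*U_1=0$ and, for certain functions $c_i(\mu)$,
\begin{gather*}
h_2=c_1|a|^2+c_2R_{00}+c_3R,\qquad h_3=-\tfrac12\sigma\cdot b,\\
b=c_4\,a\times\dot a+c_5\,Ba+c_6\,a\times J+c_7\curl J .
\end{gather*}
\end{theorem}

The recursion used below is that of adiabatic perturbation theory \cite{Nen}, which has also been applied to thin Riemannian tubes \cite{LTW}.

\begin{proof}
\emph{Expansion of $H$.} Let $\theta^I$, $\varpi^I{}_K$ and $\mathcal{R}^I{}_K$ be the coframe, connection and curvature forms, and let $X=x^i\partial_i$. Radial transport gives $\iota_X\varpi=0$, $\iota_X\theta^0=0$ and $\iota_X\theta^i=x^i$. Cartan's equations then give
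\[
\mathcal{L}_X\theta^I=\delta^I_i\,dx^i+\varpi^I{}_i\,x^i,\qquad
\mathcal{L}_X\varpi^I{}_K=\iota_X\mathcal{R}^I{}_K .
\]
On $\gamma$ we have $\theta=(d\tau,dx^i)$, $\varpi^0{}_i=a_id\tau$ and $\varpi^i{}_j=0$. The radial derivatives of the frame components of curvature are covariant derivatives. These equations therefore determine the Taylor coefficients of $\theta$ and $\varpi$ recursively as polynomials in the data. By dimensions, the coefficient $H_n$ of $L^n$ in $H$ has weight $n$. Differentiation in $\tau$ raises weight by one.

\emph{Recursion.} We solve $(H-iL\partial_\tau)U=Uh$ and $U^*U=1$ as formal series. At order $n\ge1$ the first equation is $(H_0-\E)U_n=U_0h_n+Y_n$, where
\[
Y_n=i\dot U_{n-1}-\sum_{k=1}^nH_kU_{n-k}+\sum_{k=1}^{n-1}U_{n-k}h_k .
\]
Let $\mathcal{G}$ invert $H_0-\E$ on the complement of the doublet and vanish on the doublet. It maps the Hilbert space boundedly into $\D$. Both equations are solved by
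\begin{equation}\label{rec}
h_n=-U_0^*Y_n,\qquad U_n=\mathcal{G}Y_n-\tfrac12U_0\sum_{k=1}^{n-1}U_k^*U_{n-k}.
\end{equation}
Each $U_0^*U_n$ is Hermitian, and $U_0^*U_1=0$. Also $h-h^*=-iL\partial_\tau(U^*U)=0$. Induction gives the polynomial dependence and the weights.

Truncating at order $N$ leaves $(H-iL\partial_\tau)(U\xi)=O(L^{N+1})$ in norm, uniformly in $\mu$ and $\tau$. Unitarity and Duhamel's formula give (i).

\emph{Symmetry.} The construction commutes with rotations of the frame. It also commutes with spatial reflection, which acts by $\chi(y)\mapsto\beta\chi(-y)$, and with time reversal, which acts by $\chi(\tau)\mapsto\Sigma_2\overline{\chi(-\tau)}$. Here $\Sigma$ denotes the Dirac spin matrices. Performing both reverses all four frame vectors and $\tau$, and so multiplies a polynomial of weight $n$ by $(-1)^n$. On Hermitian $2\times2$ matrices the same operation fixes the identity and reverses $\sigma$. This completes (ii).

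\emph{Classification.} It follows that $h_n$ is given by a scalar for even $n$, and by an axial vector for odd $n$. At weight one there is only the polar vector $a$, so $h_1=0$. Under rotations and reflections, the Riemann tensor splits into the scalars $R_{00}$ and $R$, the polar vector $J$, two trace-free symmetric tensors, and the pseudotensor $B$. This gives $h_2$. It also shows that the only axial vectors of weight three which are products are $a\times\dot a$, $Ba$ and $a\times J$. The vector $\ddot a$ is polar.

There remains the first derivative of the Riemann tensor. By the Bianchi identity, its sixty components have Lorentz types $(\frac52,\frac12)$, $(\frac32,\frac12)$, their conjugates, $(\frac32,\frac32)$ and $(\frac12,\frac12)$. The first conjugate pair contains no spatial vector. The last two types contain only polar ones. The remaining pair contains one polar and one axial vector, and the latter must be $\curl J$.
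\end{proof}

\subsection{What the two clocks read}

Place two fields, of fixed masses $m_2>m_1\ge0$, in the cavity. Let the detector rotate about $e_3$, the axis along which spin is measured, with angular velocity $\omega(\tau)$ relative to gyroscopes. Its spin states are
\[
\zeta_f(\tau)=\exp\Big(-\tfrac i2\sigma_3\int_0^\tau\omega\Big)\zeta_f(0),\qquad f=1,2 .
\]
Following Ahluwalia and Knox, we distinguish two initial choices:
\[
\text{Clock 1: }(\zeta_1,\zeta_2)=(\uparrow,\uparrow),\qquad
\text{Clock 2: }(\zeta_1,\zeta_2)=(\uparrow,\downarrow).
\]
The clock starts in an equal superposition of the two masses, with $\chi_f(0)=U\zeta_f(0)$. If it sets out from an inertial stretch in a flat region, then initially $U=U_0$, and these are just the ground modes.

Define $C_f(\tau)=\langle U_0\zeta_f(\tau),\chi_f(\tau)\rangle$, with $\mu=m_fL$ throughout. The two flavour states are found with probabilities $|C_1\pm C_2|^2/4$. The \emph{reading} is accordingly the continuous phase
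\[
\Theta=\arg C_1-\arg C_2 ,
\]
which I write as $\Theta_1$ or $\Theta_2$ for the two clocks.\footnote{The same phase governs the quantised fields. Since these evolve linearly, the annihilation operator for the detected mode of field $f$ is $C_f/\|\chi_f(0)\|$ times that for the prepared mode, plus the field smeared with an orthogonal mode. Suppose that the other modes start in a state uncorrelated with the prepared ones, and invariant under separate phase rotations of the two fields, as vacuum and thermal occupations are. The extra terms then drop out of the expected flavour coherence, whose phase is exactly $\Theta$. Pair creation by the moving wall thus requires no further correction.} An inertial, non-rotating clock in Minkowski spacetime reads exactly $\Omega_0\tau$, where
\[
\Omega_0=\frac{\E(m_2L)-\E(m_1L)}{L}.
\]

\begin{theorem}\label{main}
As $L\to0$, $\Omega_0=(m_2-m_1)/(2\kappa-2)+O(L)$. Along any $\gamma$ in any spacetime, uniformly on $[0,T]$,
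\begin{align}
\Theta_1(\tau)&=\Omega_0\int_0^\tau(1+L^2\delta)\,d\tau'+O(L^3),\label{one}\\
\Theta_2(\tau)-\Theta_1(\tau)&=\int_0^\tau(\omega+L^2b_3)\,d\tau'+O(L^3),\label{two}
\end{align}
where
\begin{align}
\delta&=-\tfrac12|a|^2+\big(q+\tfrac p6\big)\big(R_{00}-|a|^2\big)+\tfrac q6R,\label{delta}\\
b&=\tfrac12\,a\times\dot a-\big(\tfrac12+2\lambda\big)Ba-\tfrac14\,a\times J+\lambda\curl J,\label{b}
\end{align}
and
\begin{gather*}
p=\frac{2\kappa^2-4\kappa+3}{2\kappa^2}\approx0.380,\qquad
\lambda=\frac{\kappa}{30(\kappa-1)}\approx0.0653,\\
q=\frac{4\kappa^3-16\kappa^2+17\kappa-6}{24\kappa^2(\kappa-1)^2}\approx-0.0362 .
\end{gather*}
\end{theorem}

The term $\omega$ is the familiar spin--rotation coupling \cite{Mash}, and is the effect to which Knox appeals. The corrections to her account are $\delta$ and $b$.

The form of (\ref{one}) and (\ref{two}) follows quickly from Theorem \ref{red}. The scalar part of $h/L$ is
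\[
E_f=L^{-1}\E(m_fL)+Lh_2(m_fL)+L^3h_4(m_fL)+\cdots,
\]
and its traceless part is $-\frac12L^2\sigma\cdot b+O(L^4)$. Thus
\[
\xi_f(\tau)=e^{-i\int E_f}\Big(1+\tfrac i2L^2\int\sigma\cdot b+O(L^4)\Big)\zeta_f(0).
\]
Since $U_0^*U$ is a positive scalar plus $O(L^3)$, we obtain
\[
\arg C_f=-\int E_f\pm\tfrac12\int(\omega+L^2b_3)+O(L^3),
\]
with the upper sign for spin up. Expanding in $\mu=m_fL$ gives (\ref{one}) and (\ref{two}), with $b$ evaluated at $\mu=0$ and
\[
\delta=\partial_\mu h_2|_{\mu=0}\,/\,\E'(0).
\]

It remains to find $\E'(0)$ and the seven coefficients. They are universal, so we may compute them in stationary examples. Suppose that $\gamma$ is an orbit of a Killing field, normalised on $\gamma$, whose flow rotates with angular velocity vector $\omega$ relative to gyroscopes. Let $\Lambda$ be the total angular momentum operator. Covariance gives $i\dot U=(\omega\cdot\Lambda)U-\frac12U(\omega\cdot\sigma)$, and hence
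\[
(H-L\,\omega\cdot\Lambda)U=U(h-\tfrac12L\,\omega\cdot\sigma)+O(L^{N+1}).
\]
The operator on the left is $L$ times the Killing Hamiltonian. It is self-adjoint and has just two eigenvalues near $\E$. So \emph{the two Killing frequencies of the doublet are the eigenvalues of $h/L-\frac12\omega\cdot\sigma$, up to $O(L^N)$.}

I will also use conformal covariance. Equation (\ref{dirac}) for a metric $V^2\tilde g$ and mass $m$ is equivalent to the same problem, in the same region, for $\tilde g$ and mass $mV$.

\subsection{The rate correction}

Take $g=V^2(-dt^2+\tilde h)$, where $\tilde h=d\rho^2+s(\rho)^2d\Omega^2$ has constant curvature $k$, so that $s=\rho-k\rho^3/6+\cdots$. Suppose that the cavity is the ball $\rho\le\rho_*$. The massless doublet is proportional to $s^{-1}(F\xi,\,iG(\sigma\cdot n)\xi)$, where
\begin{equation}\label{radial}
F'=F/s-EG,\qquad G'=-G/s+EF,\qquad F(\rho_*)=G(\rho_*).
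\end{equation}
Consequently
\begin{gather*}
(F^2+G^2)'=2(F^2-G^2)/s,\qquad (FG)'=E(F^2-G^2),\\
(F^2-G^2)'=2(F^2+G^2)/s-4EFG .
\end{gather*}
For $k=0$, $\rho_*=1$ and $F(1)=1$, let $I_n$, $D_n$ and $P_n$ be the integrals of $\rho^n$ times $F^2+G^2$, $F^2-G^2$ and $2FG$ respectively. Integrating these identities against powers of $\rho$ gives
\begin{equation}\label{mom}
\begin{gathered}
\kappa D_0=1,\qquad I_0+2D_0=2,\qquad 2\kappa P_1=D_0+2I_0,\\
P_1+\kappa D_2=1,\qquad 3I_2+2D_2=2 .
\end{gathered}
\end{equation}
Thus $I_0=2(\kappa-1)/\kappa$, $P_1=(4\kappa-3)/(2\kappa^2)$ and $D_2/D_0=p$. First-order perturbation in the mass gives $\E'(0)=D_0/I_0=1/(2\kappa-2)$.

Now restore the curvature, and put $z=k\rho_*^2$. Since $1/s=1/\rho+k\rho/6+\cdots$, first-order perturbation of (\ref{radial}) gives
\[
E\rho_*=\kappa+\eta z+O(z^2),\qquad \eta=\frac{P_1}{6I_0}=\frac{4\kappa-3}{24\kappa(\kappa-1)}.
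\]
The angle $\vartheta=\arctan(G/F)$ satisfies
\[
\vartheta'=E-\frac{\sin2\vartheta}{s},\qquad
\partial_E\vartheta=\frac{\int_0^\rho(F^2+G^2)}{F^2+G^2}.
\]
Differentiate the condition $\vartheta(\rho_*)=\pi/4$ with respect to $\rho_*$, and use $\int(F^2-G^2)=F(\rho_*)^2/E$. The result is
\[
\frac{\int(F^2-G^2)}{\int(F^2+G^2)}
=\frac{-dE/d\rho_*}{2E\,(E-1/s(\rho_*))}
=\E'(0)\Big[1+\Big(\frac{1/6-\eta}{\kappa-1}-\frac{2\eta}{\kappa}\Big)z+O(z^2)\Big].
\]
The coefficient of $z$ is $q$.

A small mass adds $mV\beta$ to the Hamiltonian. The density $\psi^\dagger\beta\psi$ is spherically symmetric and independent of spin, so only the spherical mean of $V$ contributes. That mean is $V_c+\rho^2(\tilde\Delta V)_c/6+O(\rho^4)$, where $c$ labels the $\tilde h$-centre of the ball. If $V_c=1+O(L^2)$ and $\rho_*=L+O(L^3)$, we conclude that
\begin{equation}\label{test}
1+L^2\delta=V_c+L^2\big(qk+\tfrac p6(\tilde\Delta V)_c\big)+O(L^4).
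\end{equation}

Two examples suffice. First let $V=1+\nu\rho^2$, with $\gamma$ at $\rho=0$. Then $a=0$, $R_{00}=6\nu$ and $R=6k-36\nu$. So
\[
\delta=qk+p\nu=(q+\tfrac p6)R_{00}+\tfrac q6R .
\]
Second, take the Rindler metric, with $V=1+a\cdot x$ and $\tilde h=dx^2/V^2$. This is the half-space model of hyperbolic space, with $k=-|a|^2$ and $\tilde\Delta V=-|a|^2V$. The Euclidean ball $|x|\le L$ is also a hyperbolic ball. Its hyperbolic radius and centre are given by
\begin{equation}\label{centre}
\tanh(|a|\rho_*)=|a|L,\qquad V_c=\sqrt{1-|a|^2L^2},\qquad x_c=-\tfrac12L^2a+O(L^4).
\end{equation}
So (\ref{test}) gives $\delta=-(\frac12+q+\frac p6)|a|^2$. Together, the examples establish (\ref{delta}).

\subsection{The spin correction}

Set $m=0$, keep $V=1+a\cdot x$, and consider
\[
g=-V^2dt^2+|dx+v(x)\,dt|^2,\qquad v=\omega\times x+O(|x|^2),
\]
with $\gamma$ at $x=0$. Then $\dot a=\omega\times a$. We work to first order in $v$. Reversing $t$ reverses $v$ and preserves the spatial region occupied by the cavity. To first order, that region is therefore still the ball (\ref{centre}).

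Put $w=\frac12\curl v$. The slices of constant $t$ are flat, with extrinsic curvature $K_{ij}=\partial_{(i}v_{j)}/V$. The Codazzi equation gives
\[
R_{0kij}=\partial_iK_{jk}-\partial_jK_{ik},\qquad J_j=\partial_iK_{ij}-\partial_jK_{ii}.
\]
At the origin, where $K=0$, it follows that $B_{kl}=\partial_{(k}w_{l)}$, $J=-\curl w$ and
\begin{equation}\label{grad}
\curl(Ka)=(a\cdot\nabla)w=Ba+\tfrac12a\times J .
\end{equation}

Now pass to the metric $g/V^2$, marking its quantities with tildes. In orthonormal components, its half-curl of $v$ is $\tilde w=w-a\times v/V$. Its extrinsic curvature is $\tilde K^i{}_j=VK_{ij}-\phi\,\delta_{ij}$, with $\phi=a\cdot v/V$. Taking the divergence and subtracting the gradient of the trace gives
\[
\tilde J=VJ-2Ka+2\nabla\phi .
\]
Equations (\ref{centre}) and (\ref{grad}) then give
\begin{align}
\tilde w(x_c)&=\omega-\tfrac12L^2\big(Ba+\tfrac12a\times J-a\times\dot a\big)+O(L^4),\label{wc}\\
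(\curl\tilde J)(x_c)&=\curl J-2Ba+O(L^2).\label{jc}
\end{align}

To first order, $v$ perturbs the doublet by $-\frac12\sigma\cdot d$, where $d$ is linear in $v$. Expand $v$ in $\tilde h$-normal coordinates about $x_c$. The unperturbed problem is symmetric under rotations and reflections about that point, so only axial vectors contribute. The Taylor coefficients of even order contain none, and those of orders one and three contain one each. By dimensions,
\[
d=(\lambda_0+\lambda_1k\rho_*^2)\,\tilde w(x_c)+\lambda_2\,\rho_*^2\,(\curl\tilde J)(x_c)+O(L^3)
\]
for certain numbers $\lambda_i$. If $v$ generates a rotation about $x_c$, then $\tilde J=0$ and the perturbation is exactly $-\tilde w(x_c)\cdot\Lambda$. Hence $\lambda_0=1$ and $\lambda_1=0$.

To find $\lambda_2$, take $a=0$ and $v=r^2e_3\times x$. Then $w=2r^2e_3-x_3x$ and $\curl J=\nabla^2w=10e_3$. In the frame $e_0=\partial_t-v\cdot\nabla$, $e_i=\partial_i$, the perturbation of the Dirac Hamiltonian is
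\[
iv\cdot\nabla-\tfrac12\Sigma\cdot w=-r^2\Lambda_3-\tfrac12r^2\big(\Sigma_3-n_3\,n\cdot\Sigma\big).
\]
The angular mean of the last bracket is $\frac23\sigma_3$ in the upper components of the doublet, and $-\frac23\sigma_3$ in the lower ones. By (\ref{mom}),
\[
10\lambda_2=\frac{I_2+\frac23D_2}{I_0}=\frac{\kappa}{3(\kappa-1)},
\]
so $\lambda_2=\lambda$. Substituting (\ref{wc}) and (\ref{jc}) gives $d=\omega+L^2b'+O(L^3)$, where $b'$ is the right-hand side of (\ref{b}).

The same splitting of Killing frequencies equals $|\omega+L^2b|+O(L^3)$. Its square is jointly smooth in $L$ and the amplitude of $v$, so we may compare Taylor coefficients. We find $\omega\cdot b=\omega\cdot b'$, to second order in $v$. But $a$ and $\omega$ are arbitrary. The quadratic terms of $v$ set $B$ and $J$ freely, and the cubic terms then set $\curl J$ freely. All four coefficients of $b$ and $b'$ must therefore agree. This completes the proof of Theorem \ref{main}.\hfill$\square$

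\subsection{How much can be cancelled or simulated?}

A clock and its twin share $a(\tau)$ and $\omega(\tau)$. Subtracting their readings leaves just the curvature terms in (\ref{delta}) and (\ref{b}), whose coefficients are non-zero.

\begin{corollary}
Both clocks are geometrical to order two along every worldline in every spacetime. In general, neither is geometrical to any higher order.
\end{corollary}

Knox's conclusion thus extends to strong and time-dependent fields, and her exclusion of tidal effects is necessary. Nor could a different choice of flat-space motion always do better than the twin. In Minkowski spacetime $\delta\approx-0.527|a|^2$ is never positive. For a clock comoving with dust of density $\varrho$, we have $\delta=4\pi\varrho(\frac43q+\frac16p)>0$.

We can now return to Ahluwalia's rotating source. Let the clocks hover at Boyer--Lindquist radius $r$ on the axis of a Kerr spacetime, of mass $M$ and angular momentum $M\ell$. Take $e_3$ outwards along the spin, and fix the detectors relative to the distant stars. With $V^2=1-2Mr/(r^2+\ell^2)$, the standard axial quantities are
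\[
a_3=\frac{M(r^2-\ell^2)}{V(r^2+\ell^2)^2},\qquad
\omega=-\frac{2M\ell r}{V(r^2+\ell^2)^2},\qquad
B_{33}=\frac{2M\ell(3r^2-\ell^2)}{(r^2+\ell^2)^3}.
\]
Since $\dot a$ and the Ricci tensor vanish, (\ref{two}) becomes
\begin{equation}
\Theta_2-\Theta_1=\omega\tau-(1+4\lambda)L^2\,\frac{M^2\ell\,(r^2-\ell^2)(3r^2-\ell^2)}{V(r^2+\ell^2)^5}\,\tau+O(L^3).
\end{equation}
The first term is Ahluwalia's anomaly, without the weak-field approximation. Locking the detectors to gyroscopes removes it, but leaves the second term. That term depends on the size of the clock, so no common rotation removes it from clocks of different sizes. Its origin is visible in (\ref{wc}): the supported field sags in its cavity, and samples the dragging of inertial frames slightly below the centre. It is a tidal effect, and so is consistent with the equivalence principle.

\section{Flavour-Oscillation Clocks Beyond Second Order}

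\subsection{Free fall and distant masses}

The reading depends only on the geometry of the tube and the motion of the detector. A freely falling, non-rotating clock in the flat interior of a massive shell therefore reads exactly $\Omega_0\tau$, whatever potential one assigns to that region. This agrees with Stodolsky and Knox. A real distant mass also produces curvature, however, and one might expect it to show up at order $L^2$. It does not.

\begin{theorem}\label{vac}
For an open region of spacetime, the following are equivalent.

(a) The Ricci tensor vanishes.

(b) Along every timelike geodesic segment, $\Theta_1=\Omega_0\tau+o(L^2)$.

(c) Along every timelike geodesic segment, with $\omega=0$, both clocks read $\Omega_0\tau+O(L^4)$.

\noindent When these hold, every $h_n$ with $n\ge1$ is at least quadratic in the curvature along geodesics.
\end{theorem}

\begin{proof}
Assume (a), and let $a=0$. Then $h_2=h_3=0$ for all $\mu$. Also $U_1=0$, since it has weight one, and so (\ref{rec}) gives $U_0^*U=1+O(L^4)$. The traceless part of $h/L$ is $O(L^4)$. The scalar parts for the two masses differ by
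\[
\Omega_0+L^3\big(h_4(m_2L)-h_4(m_1L)\big)+O(L^5)=\Omega_0+O(L^4).
\]
Theorem \ref{red}(i) gives (c), and (c) implies (b).

If (b) holds, then $\delta=0$ at every point for every unit timelike vector. Hence $(q+\frac p6)R_{ab}=\frac q6Rg_{ab}$. Taking the trace gives $(p+2q)R=0$. Neither $p+2q$ nor $q+\frac p6$ vanishes, so (a) follows.

For the last claim, recall that in vacuum the $k$th derivative of the Weyl spinor equals its totally symmetrised part plus terms at least quadratic in the curvature \cite{Pen}. The symmetrised part has Lorentz type $(\frac k2+2,\frac k2)$, and contains only spatial spins of two or more. By Schur's lemma, no scalar or vector depends linearly on it.
\end{proof}

At lowest order, the last claim has an analogue in Parker's shift of the hydrogen ground state, which involves only the Ricci tensor \cite{Par}. Here it holds at every order in the size of the clock. A mass such as Ahluwalia's Great Attractor affects a clock falling freely through empty space no earlier than order $L^4$, and enters its effective Hamiltonian only through products of curvatures. Conversely, Einstein's vacuum equation is equivalent to the statement that all freely falling clocks of the first type keep time to better than second order.

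\subsection{Compensation without knowledge of the trajectory}

Acceleration and matter restore the error of order $L^2$. One could subtract it if one knew the worldline and the metric, but a clock should not need that information. Because Theorem \ref{red} holds to all orders, we can do without it. Carry $N$ clocks of the first type along $\gamma$, in concentric cavities of radii $L,2L,\dots,NL$, each confining its own pair of fields.

\begin{theorem}\label{bank}
For every $N\ge4$, every spacetime and every $\gamma$, uniformly on $[0,T]$,
\begin{equation}
\frac{2(\kappa-1)}{m_2-m_1}\sum_{j=1}^N(-1)^{j-1}\binom Nj\,\Theta_1(\tau;jL)=\tau+O(L^N).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi(L)$ be the reading computed with $U\xi_f$ in place of $\chi_f$. Since $|C_f|\to1$, Theorem \ref{red}(i) gives $\Theta_1=\Phi+O(L^N)$. The scalar part of $h$ contributes to $\Phi$ the integral of
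\[
\sum_{n\text{ even}}L^{n-1}\big(h_n(m_2L)-h_n(m_1L)\big),
\]
which is smooth at $L=0$. The remaining contributions come from $U_0^*U$ and from the evolution generated by the traceless part of $h/L$. These are smooth at $L=0$ too. So $\Phi$ is smooth, with derivatives bounded uniformly in $\tau$. By Theorem \ref{main}, $\Phi(0)=(m_2-m_1)\tau/(2\kappa-2)$. The claim now follows because the $N$th finite difference $\sum_{j=0}^N(-1)^j\binom Nj\Phi(jL)$ is $O(L^N)$.
\end{proof}

The device is Richardson extrapolation, and a related combination of frequencies has been proposed to cancel thermal shifts in atomic clocks \cite{Yud}. What matters here is that the weights depend on neither the metric nor the motion. This is compatible with the claim of Lorek, Louko and Dragan that no fixed device is exactly ideal, since how small $L$ must be depends on the worldline. But for these clocks, compensation to any finite order requires no knowledge of the trajectory.

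\section*{Conclusion}

For flavour-oscillation clocks confined to a small cavity, Knox's diagnosis follows from the Dirac equation in any spacetime. The first clock reads proper time, and the second adds the angle through which its detector has turned relative to gyroscopes. Both statements fail at order $L^2$, by the amounts given in Theorem \ref{main}. The failure is postponed to at least order $L^4$ for free fall in vacuum, and can be postponed to any order by combining clocks of different sizes.

These results concern free test fields behind an ideal wall whose motion is prescribed. They leave out the dynamics of the wall and the gravitational field of the clock itself. The closed-form coefficients apply when $mL$ is small, although Theorem \ref{red} holds for any fixed value of $mL$. I have not shown that the exponent four in Theorem \ref{vac} is optimal. Within this model, the clock hypothesis is a consequence of the field equation, with an error determined locally by the worldline and the curvature.

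\end{document}
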